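\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}
\newcommand\Z{{\mathbf{Z}}}
\renewcommand\H{{\mathbf{H}}}
\renewcommand\S{{\mathcal{S}}}
\newcommand\N{{\mathcal{N}}}
\newcommand\LL{{\mathcal{L}}}
\newcommand\E{{\mathrm{E}}}
\newcommand\Energy{{\dot{\mathcal{H}}^1}}
\newcommand\eps{{\varepsilon}}
\newcommand\dist{{\operatorname{dist}}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
  \newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Wave maps in the energy class]{A short proof of large data local wellposedness for wave maps in the energy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tao's theorem that wave maps from $\R^{1+2}$ to hyperbolic space $\H^m$ are locally well-posed for all data in the energy class. The heat flow is used to regularise the data, but not the solution. The gauge is obtained by parallel transport through the family of exact wave maps with these regularised data. In this gauge the nonlinearity is a power series, all of whose terms obey one multilinear estimate, and the equation is solved by a contraction.
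\end{abstract}

\maketitle

\section{Introduction}

\subsection{The energy space}

Let $m \geq 1$, and realise hyperbolic space $\H = \H^m$ as the upper sheet of the hyperboloid $\langle y,y\rangle = -1$ in Minkowski space $\R^{1+m}$. The space $\S$ of \emph{classical data} consists of the pairs $\Phi = (\phi_0,\phi_1)$ in which $\phi_0 : \R^2 \to \H$ is a constant $\phi_0(\infty)$ plus a Schwartz function, and $\phi_1$ is a Schwartz function with $\phi_1(x) \in T_{\phi_0(x)}\H$. Their energy is
$$ \E(\Phi) := \frac12 \int_{\R^2} |\partial_x \phi_0|^2 + |\phi_1|^2\, dx, $$
with lengths measured in $\H$. In \cite{IV}, Tao used the harmonic map heat flow to put a metric on $\S$ modulo Lorentz rotations. The \emph{energy space} $\Energy$ is the completion, and $\iota : \S \to \Energy$ is the natural map, which has dense image. We recall the metric in Section \ref{energy-sec}.

\subsection{Wave maps}

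A \emph{classical wave map} on a time interval $I$ is a smooth solution $\phi : I \times \R^2 \to \H$ of
\begin{equation}\label{wm}
\Box \phi = \langle \partial^\alpha \phi, \partial_\alpha \phi \rangle \phi, \qquad \Box := \partial^\alpha\partial_\alpha = \Delta - \partial_t^2,
\end{equation}
which is a constant plus a Schwartz function of $x$, locally uniformly in $t$. We write $\phi[t] := (\phi(t),\partial_t\phi(t))$. Our aim is to reprove the main result of \cite{V}.

\begin{theorem}[Large data local well-posedness]\label{main}
To each $t_0 \in \R$ and $\Phi_0 \in \Energy$ one can assign a maximal lifespan $I \subset \R$ and a maximal Cauchy development $\phi : I \to \Energy$, with $\phi[t_0] = \Phi_0$, so that the following hold.
\begin{itemize}
\item[(i)] (Local existence) The set $I$ is an open interval and $t_0 \in I$.
\item[(ii)] (Strong solution) The curve $t \mapsto \phi[t]$ is continuous.
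\item[(iii)] (Persistence of regularity) When $\Phi_0 = \iota(\tilde\Phi_0)$ with $\tilde\Phi_0 \in \S$, there is a classical wave map $\tilde\phi$ on $I$ with $\tilde\phi[t_0] = \tilde\Phi_0$ and $\iota(\tilde\phi[t]) = \phi[t]$ throughout $I$.
\item[(iv)] (Continuous dependence) Suppose $\Phi_{0,n} \to \Phi_0$ in $\Energy$, and let $\phi_n : I_n \to \Energy$ be the developments of $\Phi_{0,n}$. Each compact interval $K \subset I$ lies in $I_n$ for large $n$, and $\phi_n \to \phi$ in $C(K;\Energy)$.
\item[(v)] (Maximality) If $t_n \in I$ tends to a finite endpoint of $I$, then $\phi[t_n]$ does not converge in $\Energy$.
\end{itemize}
\end{theorem}

In \cite{V} the heat flow is applied to the solution at every time. The resulting maps are not wave maps. Much of the proof is spent on the error (the wave-tension field), on parabolic regularity in spacetime norms, and on the many terms of the nonlinearity. Each estimate is then repeated for differences.

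We apply the two flows in the opposite order. Regularise the \emph{data} by the heat flow for time $4^{-r}$, and let $\phi^r$ be the wave map with these data. Choose a frame which is parallel in $r$, and let $\xi(r)$ be $\partial_r \phi^r$ read in this frame. Each $\phi^r$ is an exact solution, so $\xi(r)$ solves the linearised equation with no error term. The coefficients of that equation are iterated integrals of $\xi(r')$ over $r' < r$. We therefore get a closed system $\Box \xi = \N(\xi)$. Every term of $\N$ is at least cubic, and carries a null form with one derivative on the factor of lowest frequency. A single estimate (Proposition \ref{multi}) covers all such terms. We solve for $\xi$ by a contraction, and only afterwards recover the maps $\phi^r$ and their limit as $r \to \infty$.

\begin{remark}[Results quoted]
Apart from the classical energy method, we use two earlier results. Theorem \ref{heat} collects the facts from \cite{IV} about the heat flow of a single map which underlie the definition of $\Energy$. Theorem \ref{func} lists the linear, product and trilinear estimates for scalar functions from \cite{II}. Both are external inputs to \cite{V} as well. No result proved in \cite{V} is used. Neither are Strichartz estimates, the large data spaces $S_{\mu,k}$ of \cite{V}, or any low regularity or small energy theorem for wave maps. The proof in \cite{V} also yields Lipschitz bounds in the energy metric, which are not part of Theorem \ref{main} and are not pursued here.
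\end{remark}

\begin{remark}[Other approaches]
Tataru \cite{rough} proved small energy well-posedness for targets with a uniform isometric embedding in Euclidean space. Finite speed of propagation then defines large data solutions, whose global theory for compact targets is due to Sterbenz and Tataru \cite{ST,ST2}. Those arguments need a microlocal gauge and Moser estimates in addition to Theorem \ref{func}. To apply them here one would also have to pass to a compact quotient of $\H$ and compare their topology with that of $\Energy$. For $m=2$ there is the Coulomb gauge theory of Krieger \cite{krieger} and Krieger and Schlag \cite{KS}, which needs further trilinear estimates. Candy and Herr \cite{CH} gave a new proof of the small data Besov theorem of \cite{besov}, but do not treat the energy class.
\end{remark}

\begin{remark}[Origin of the ideas]
Renormalising by parallel transport from low to high frequencies is Tao's idea \cite{II,forges}. Studying a solution through solutions with regularised data goes back to Bona and Smith \cite{BS}, and is combined with the linearised wave maps equation in \cite{rough}. From \cite{V} we borrow the gluing of good intervals, the use of interpolation to compare data, and the idea of gaining smallness by interpolating the trilinear estimate with H\"older's inequality. What appears to be new is to take the parallel transport along the regularised solutions, and to solve for the whole family at once.
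\end{remark}

\subsection{Organisation of the paper}

Section \ref{notation-sec} fixes notation. Section \ref{reduce-sec} reduces Theorem \ref{main} to a statement about classical solutions, Theorem \ref{local}. Section \ref{energy-sec} recalls the energy space and proves a criterion for convergence in it. The data for $\xi$ are constructed in Section \ref{initial-sec}, the multilinear estimate is proved in Section \ref{func-sec}, and Section \ref{proof-sec} proves Theorem \ref{local}.

\section{Notation and basic estimates}\label{notation-sec}

\subsection{Conventions}

All implied constants may depend on $m$. Greek indices run over $t,1,2$ and are raised with the Minkowski metric. We write $\partial_x = (\partial_1,\partial_2)$, $\partial = (\partial_t,\partial_x)$ and $\|f\|_p = \|f\|_{L^p(\R^2)}$. The Littlewood-Paley projections $P_k$, $k \in \Z$, act in $x$ and have symbols supported where the frequency has size between $2^{k-1}$ and $2^{k+1}$.

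Let $0 < \sigma \leq 1/4$ be the absolute constant of Theorem \ref{func}, and put $\omega(x) := \max(2^{-\sigma x}, 2^{2x})$. We often use that
$$ \omega(x+y) \leq \omega(x)\omega(y), \qquad 2^{\gamma x} \leq \omega(x) \quad (-\sigma \leq \gamma \leq 2). $$

\subsection{Frames}

Let $G$ be the identity component of $SO(m,1)$. The columns of $g \in G$ are a point $\phi \in \H$ and an oriented orthonormal frame $e : \R^m \to T_\phi \H$, and we write $g = (\phi,e)$. The Lie algebra of $G$ is $\mathfrak k \oplus \mathfrak p$, where $\mathfrak k = \mathfrak{so}(m)$ and $\mathfrak p = \R^m$. For $A \in \mathfrak k$ and $u,v \in \mathfrak p$ we have
$$ [A,v] = Av \in \mathfrak p, \qquad [u,v] = uv^T - vu^T \in \mathfrak k. $$
Give $G$ the left-invariant metric with $|A+v|^2 = |A|^2+|v|^2$. It is complete, and $g \mapsto \phi$ is $1$-Lipschitz.

For a map $g = (\phi,e)$ into $G$ we split
$$ \Omega_\alpha := g^{-1}\partial_\alpha g = A_\alpha + \psi_\alpha, \qquad A_\alpha \in \mathfrak k,\ \psi_\alpha \in \mathfrak p. $$
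Then $\psi_\alpha = e^{-1}\partial_\alpha \phi$, and $\partial_\alpha + A_\alpha$ is the covariant derivative in the frame $e$. Thus $\phi$ solves \eqref{wm} exactly when
\begin{equation}\label{tension}
\tau := \partial^\alpha \psi_\alpha + [A^\alpha,\psi_\alpha]
\end{equation}
vanishes. If $g$ depends on a parameter $r$ and $\xi := g^{-1}\partial_r g$, then
\begin{equation}\label{transport}
\partial_r \Omega_\alpha = \partial_\alpha \xi + [\Omega_\alpha,\xi].
\end{equation}
The frame is parallel in $r$ exactly when $\xi \in \mathfrak p$.

\subsection{Iterated integrals}

Let $c \geq 0$ and $\|c\|_{L^2(\R)} \leq M$. For $a<b$ and $C,\kappa>0$, Cauchy-Schwarz gives
\begin{equation}\label{simplex}
\begin{split}
\sum_{N \geq 0} C^N \int_{a<r_1<\dots<r_N<b} \prod_{l=1}^N c(r_l)\,dr_l &= \exp\Big(C\int_a^b c\Big) \\
&\leq e^{CM\sqrt{b-a}} \lesssim_{C,M,\kappa} 2^{\kappa(b-a)}.
\end{split}
\end{equation}
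Combining this for $\kappa = 1/2$ with Gronwall's inequality, and letting $a \to -\infty$, we obtain

\begin{lemma}[Uniqueness from $r=-\infty$]\label{unique}
Let $y(r)$ be locally absolutely continuous, with $|\partial_r y| \lesssim c|y|$ for some $c \in L^2(\R)$. If $y = O(2^r)$ as $r \to -\infty$, then $y=0$.
\end{lemma}

\section{Reduction to classical solutions}\label{reduce-sec}

We use the following standard consequences of the energy method (see e.g.\ \cite{SS}). Classical data have a classical solution on a maximal open interval. This solution continues past any finite time up to which $\phi$ and $\partial\phi$ stay bounded, since energy estimates then control all Sobolev norms, with any polynomial weight. Also, $C^1$ distributional solutions of \eqref{wm} are determined by their data. Indeed the difference $w$ of two of them obeys $|\Box w| \lesssim |w|+|\partial w|$ on compact sets, and the energy inequality on cones holds for $w$ by mollification in $x$.

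The later sections prove the following statement.

\begin{theorem}[Uniform local theory]\label{local}
Every $\Phi_* \in \Energy$ has an open neighbourhood $U_*$ and a time $T>0$ with these properties.
\begin{itemize}
\item[(a)] Each $\Phi \in \S$ with $\iota(\Phi) \in U_*$ equals $\phi[0]$ for a classical wave map $\phi$ on $[-T,T]$.
\item[(b)] If $\phi_n$ are such wave maps, $\iota(\phi_n[0])$ converges, and $t_n \in [-T,T]$ converges, then $\iota(\phi_n[t_n])$ converges.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{local}]
Call a compact interval $K \ni t_0$ \emph{good} for $\Phi_0$ if $\Phi_0$ has an open neighbourhood $U$ such that all classical data in $U$, posed at time $t_0$, have classical solutions on $K$, and the solution map extends continuously to a map $U \to C(K;\Energy)$. The extension is unique, by density.

In Theorem \ref{local} the solution map extends continuously to $U_* \to C([-T,T];\Energy)$. Indeed, by (b) for a constant sequence of wave maps, each curve $\iota(\phi[\cdot])$ is continuous. If $\iota(\phi_n[0])$ converges, the curves $\iota(\phi_n[\cdot])$ are uniformly Cauchy. Otherwise two subsequences would stay apart at a convergent sequence of times, and interleaving them would contradict (b). Since $\Energy$ is complete, the extension exists.

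So, after a time translation, some interval centred at $t_0$ is good for $\Phi_0$. The union of two good intervals is good. Let $I$ be the union of all good intervals, and define $\phi$ on each of them by evaluating the extension at $\Phi_0$. These definitions agree on overlaps. Composing solution maps shows:
\begin{quote}
$(*)$ If $K$ is good, $t_1 \in K$, and $\phi[t_1] \in U_*$ for a pair $(U_*,T)$ from Theorem \ref{local}, then $K \cup [t_1-T,t_1+T]$ is good.
\end{quote}
Taking $\Phi_* = \phi[t_1]$ shows that $I$ is open, which is (i). Every compact subinterval of $I$ lies in a good interval, and that interval is also good for all data near $\Phi_0$. This gives (ii), (iii) and (iv). Finally, suppose $\phi[t_n] \to \Phi_*$. By $(*)$ we have $[t_n-T,t_n+T] \subset I$ for large $n$, with $T$ independent of $n$. So $t_n$ cannot tend to a finite endpoint of $I$, which is (v).
\end{proof}

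\section{The caloric gauge and the energy space}\label{energy-sec}

\subsection{The caloric gauge}

Bars will mark fields attached to the heat flow of a single map $\phi_0$. The next theorem is from \cite[Sections 3--5 and Lemma 7.2]{IV}. The existence of the flow goes back to Eells and Sampson \cite{ES}.

\begin{theorem}[Heat flow of classical data]\label{heat}
Let $\Phi \in \S$ have energy at most $E$. The equation
$$ \partial_s\bar\phi = \Delta\bar\phi - \langle \partial_j\bar\phi,\partial_j\bar\phi\rangle\bar\phi, \qquad \bar\phi(0) = \phi_0, $$
has a unique smooth solution $\bar\phi : [0,\infty)\times\R^2 \to \H$ with bounded derivatives. The difference $\bar\phi - \phi_0(\infty)$ is Schwartz in $x$, uniformly for bounded $s$, and tends to zero as $s \to \infty$. Each oriented orthonormal frame at $\phi_0(\infty)$ is the limit as $s \to \infty$ of a unique smooth lift $\bar g = (\bar\phi,\bar e)$ which is parallel in $s$, called a \emph{caloric gauge}. The fields $u := \bar g^{-1}\partial_s \bar g$ and $\bar\Omega_j = \bar A_j + \bar\psi_j := \bar g^{-1}\partial_j\bar g$ obey
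\begin{align}
\int_s^\infty \|u(s')\|_2^2\,ds' &= \tfrac12\|\bar\psi_x(s)\|_2^2 && (s \geq 0), \label{identity}\\
\|\partial_x^j\bar\Omega_x(s)\|_\infty &\lesssim_{E,j} s^{-(j+1)/2} && (s>0,\ j \geq 0). \label{smooth}
\end{align}
\end{theorem}

We draw some consequences, with constants depending on $E$ and $j$. Put $D_j := \partial_j + \bar A_j$. The heat equation and \eqref{transport} give
\begin{equation}\label{heat-eqs}
u = D_j\bar\psi_j, \qquad \partial_s\bar\psi_j = D_j u, \qquad \partial_s\bar A_j = [\bar\psi_j,u],
\end{equation}
and hence $\partial_s u = D_jD_ju - [\bar\psi_j,[\bar\psi_j,u]]$. By \eqref{smooth}, this linear equation has coefficients bounded in every $C^j_x$ once $[s/2,s]$ is rescaled to $[1/2,1]$. From \eqref{smooth} and the usual parabolic energy estimates we get
\begin{equation}\label{u-bounds}
\|\partial_x^j u(s)\|_\infty \lesssim s^{-1-j/2}, \qquad \|\partial_x^j u(s)\|_2 \lesssim s^{-j/2}\|u(s/2)\|_2.
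\end{equation}
Interpolating \eqref{identity} with \eqref{smooth} gives $\|\bar\psi_x(s)\|_4 \lesssim s^{-1/4}$. Integrating the last equation of \eqref{heat-eqs} from infinity then gives
\begin{equation}\label{A4}
\|\bar A_x(s)\|_4 \lesssim s^{-1/4}.
\end{equation}
For fixed $\Phi$, the field $u$ is uniformly Schwartz for $0 \leq s \leq 1$. Indeed $\bar e(1)$ has bounded derivatives by \eqref{smooth}, and the linear equation $\partial_s \bar e = \langle \bar e,\partial_s\bar\phi\rangle\bar\phi$ carries this property down to $s=0$.

We also need the classical comparison principle for two heat flows (cf.\ \cite{hartman}):
\begin{equation}\label{compare}
\dist(\bar\phi(s),\bar\phi'(s)) \leq e^{s\Delta}\dist(\phi_0,\phi_0').
\end{equation}
The distance on $\H\times\H$ is convex, and smooth off the diagonal. So the left side is a bounded subsolution of the heat equation wherever it is positive, and \eqref{compare} follows from the maximum principle. Comparing $\bar\phi$ with its translates yields
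\begin{equation}\label{dominate}
|\bar\psi_j(s)| \leq e^{s\Delta}|\bar\psi_j(0)|, \qquad j=1,2.
\end{equation}

\subsection{The energy space}

With $v := \bar e(0)^{-1}\phi_1$, we call $(u,v)$ a \emph{resolution} of $\Phi$. The resolutions of $\Phi$ form one orbit of $SO(m)$ in the Hilbert space $\LL$ with norm
$$ \|(u,v)\|_\LL^2 := \int_0^\infty \|u(s)\|_2^2\,ds + \frac12\|v\|_2^2. $$
They are unchanged when $G$ acts on $\Phi$, and $\|(u,v)\|_\LL^2 = \E(\Phi)$ by \eqref{identity}. By definition \cite{IV,V}, the distance from $\iota(\Phi)$ to $\iota(\Phi')$ is the distance in $\LL$ between the two orbits. As $SO(m)$ is compact, $\iota(\Phi_n)$ converges in $\Energy$ if and only if some choice of resolutions converges in $\LL$.

The next result lets us test convergence in any frame, caloric or not. We say that maps $g_n : \R^2 \to G$ are \emph{Cauchy in mean} if
$$ \int_{\R^2} \dist(g_n,g_{n'})\,e^{-|x|}\,dx \to 0 \qquad (n,n' \to \infty). $$

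\begin{proposition}[Convergence criterion]\label{criterion}
Let $\Phi_n = (\phi_{0,n},\phi_{1,n}) \in \S$. Suppose there are continuous lifts $g_n = (\phi_{0,n},e_n)$ which are Cauchy in mean, and for which $e_n^{-1}(\phi_{1,n},\partial_x\phi_{0,n})$ converges in $L^2$. Then $\iota(\Phi_n)$ converges in $\Energy$.
\end{proposition}

\begin{proof}
The energies are bounded, so \eqref{smooth}, \eqref{u-bounds} and \eqref{A4} hold uniformly in $n$.

\emph{Step 1: positive heat times.} By \eqref{compare}, the flows $\bar\phi_n$ converge locally uniformly on $(0,\infty)\times\R^2$. By \eqref{smooth} and interpolation, so do their spatial derivatives, and hence so does $\partial_s\bar\phi_n$. Choose the caloric gauges so that $\bar g_n(1,0)$ converges. Transport this frame in parallel along the polygonal path
$$ (1,0) \to (s_1,0) \to (s_1,x) \to (s,x). $$
For fixed $s_1$ the result converges as $n \to \infty$, locally uniformly in $(s,x)$. The caloric frame is parallel along the first and last legs. So by \eqref{smooth} the result differs from $\bar g_n(s,x)$ by a rotation of size $O(|x|s_1^{-1/2})$. Letting $s_1 \to \infty$, we see that $\bar g_n$, and therefore $u_n$, converge locally uniformly on $(0,\infty)\times\R^2$.

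\emph{Step 2: heat time zero.} We have $\dist(\bar g_n(0),\bar g_n(s)) \leq \int_0^s |u_n|$, which is $O(s^{1/2})$ in $L^2_x$. By Step 1, $\bar g_n(0)$ converges locally in measure. Hence so do the rotations $\bar g_n(0)^{-1}g_n \in SO(m)$. Applying them to $e_n^{-1}(\phi_{1,n},\partial_x\phi_{0,n})$ shows that $v_n$ and $\bar\psi_{x,n}(0)$ converge in $L^2$.

\emph{Step 3: tightness.} It remains to show that $u_n$ converges in $L^2(ds\,dx)$. By Step 1 we need only check that no $L^2$ mass escapes to $s=\infty$, to $s=0$, or to $|x|=\infty$.

By \eqref{dominate} and Step 2, $\|\bar\psi_{x,n}(s)\|_2 \to 0$ as $s \to \infty$, uniformly in $n$. With \eqref{identity} this deals with $s = \infty$.

For a test function $\zeta$ and $s \leq 1$, \eqref{heat-eqs} and \eqref{A4} give
\begin{align*}
\Big|\int \zeta\cdot\big(\bar\psi_{x,n}(s)-\bar\psi_{x,n}(0)\big)\,dx\Big| &\lesssim \int_0^s \big(\|\partial_x\zeta\|_2 + \|\zeta\|_4\|\bar A_{x,n}\|_4\big)\|u_n\|_2\,ds' \\
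&\lesssim_\zeta s^{1/4}.
\end{align*}
Taking $\zeta$ close in $L^2$ to $\lim_n\bar\psi_{x,n}(0)$, we conclude that
$$ \liminf_{s\to0}\,\liminf_{n\to\infty}\|\bar\psi_{x,n}(s)\|_2 \geq \lim_{n\to\infty}\|\bar\psi_{x,n}(0)\|_2. $$
By \eqref{identity}, $\limsup_n\int_0^s\|u_n\|_2^2\,ds'$ therefore tends to zero with $s$.

Finally, let $0 \leq \eta \leq 1$ be a smooth function which vanishes for $|x| \leq R$, equals $1$ for $|x| \geq 2R$, and has gradient $O(1/R)$. By \eqref{heat-eqs},
$$ \partial_s \frac12\int\eta^2|\bar\psi_{x,n}|^2\,dx = -\int\eta^2|u_n|^2\,dx - 2\int\eta\,\partial_j\eta\; u_n\cdot\bar\psi_{j,n}\,dx. $$
Hence $\int_0^{s}\|\eta u_n\|_2^2\,ds' \lesssim \|\eta\bar\psi_{x,n}(0)\|_2^2 + sR^{-2}$. For fixed $s$ this tends to zero as $R \to \infty$, uniformly in $n$.
\end{proof}

\section{Initial data estimates}\label{initial-sec}

From now on $s$ and $r$ are related by $s = 4^{-r}$. Fix $\Phi \in \S$ and a caloric gauge, with resolution $(u,v)$. The heat flow regularises the position. We regularise the velocity by the \emph{linear} heat flow in this gauge, setting
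$$ \bar\psi_t := e^{s\Delta}v, \qquad \xi_0(r) := \bar g^{-1}\partial_r\bar g = -(\log 4)\,s\,u(s), $$
and then
$$ \bar A_t := \int_{-\infty}^r[\bar\psi_t,\xi_0]\,dr', \qquad \xi_1(r) := \partial_r\bar\psi_t - [\bar A_t,\xi_0]. $$
With $\bar\Omega_t := \bar A_t + \bar\psi_t$, these definitions ensure that
\begin{equation}\label{data-ode}
\partial_r\bar\Omega_j = \partial_j\xi_0 + [\bar\Omega_j,\xi_0], \qquad \partial_r\bar\Omega_t = \xi_1 + [\bar\Omega_t,\xi_0].
\end{equation}
We have $\|\partial_x^j\xi_0\|_\infty \lesssim 2^{jr}$ by \eqref{u-bounds}, and $\|\partial_x^j e^{s\Delta}v\|_q \lesssim 2^{(j+1-2/q)r}\|v\|_2$ for $q \geq 2$. So the integral converges, and
\begin{equation}\label{At}
\|\partial_x^j\bar\Omega_t\|_q \lesssim_{E,j} 2^{(j+1-2/q)r}, \qquad q = 4,\infty.
\end{equation}

The pair $(\xi_0,\xi_1)$ will be the data for $\xi$. We measure it by
$$ \|f\|_{Y(r)} := \sum_k \omega(k-r)\|P_kf\|_2, \qquad c_0(r) := \|(\partial_x\xi_0,\xi_1)(r)\|_{Y(r)}. $$
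The function $c_0$ does not depend on the choice of caloric gauge.

\begin{lemma}[Data bounds]\label{data}
Let $\Phi,\Phi' \in \S$ have energy at most $E$, and fix resolutions of them at distance $\mu$ in $\LL$. Writing $\delta f := f'-f$, we have
\begin{equation}\label{data-diff}
\Big(\int_\R \|\delta(\partial_x\xi_0,\xi_1)(r)\|_{Y(r)}^2\,dr\Big)^{1/2} \lesssim_E \mu^{1/2}.
\end{equation}
Moreover $\|c_0\|_{L^2} \lesssim_E \E(\Phi)^{1/4}$, and $c_0(r) \lesssim_\Phi 2^{-3r/2}$ for $r \geq 0$.
\end{lemma}

\begin{proof}
Splitting the sum at $k=r$ and using Bernstein's inequality gives
\begin{align}
\|\partial_xf\|_{Y(r)} &\lesssim 2^r\|f\|_2 + 2^{-3r}\|\partial_x^4f\|_2, \label{Y1}\\
\|f\|_{Y(r)} &\lesssim 2^{r/2}\|f\|_{4/3} + 2^{-3r}\|\partial_x^3f\|_2. \label{Y2}
\end{align}
Note that $\mu \lesssim_E 1$. Put
$$ a(r) := s^{1/2}\big(\|u(s/2)\|_2+\|u'(s/2)\|_2\big), \qquad b(r) := \big(a(r)\,s^{1/2}\|\delta u(s)\|_2\big)^{1/2}. $$
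Then $\|a\|_{L^2} \lesssim 1$ and $\|b\|_{L^2} \lesssim \mu^{1/2}$. From \eqref{u-bounds} and the inequalities $\|\partial_x^jf\|_2^2 \lesssim \|f\|_2\|\partial_x^{2j}f\|_2$ and $\|f\|_\infty^2 \lesssim \|f\|_2\|\partial_x^2f\|_2$, we get
$$ \|\partial_x^j\xi_0\|_2 \lesssim 2^{(j-1)r}a, \qquad \|\partial_x^j\delta\xi_0\|_2 \lesssim 2^{(j-1)r}b, \qquad \|\partial_x^j\delta\xi_0\|_\infty \lesssim 2^{jr}b. $$
Inserting the last bound in the integral for $\bar A_t$ and using Cauchy-Schwarz,
$$ \|\partial_x^j\delta\bar A_t\|_q \lesssim \mu^{1/2}\,2^{(j+1-2/q)r}, \qquad q=4,\infty. $$
Now \eqref{At}, \eqref{Y1}, \eqref{Y2} and H\"older's inequality give
$$ \|\partial_x\delta\xi_0\|_{Y(r)} + \|\delta[\bar A_t,\xi_0]\|_{Y(r)} \lesssim b(r) + \mu^{1/2}a(r). $$
The remaining term obeys $\|s\Delta e^{s\Delta}\delta v\|_{Y(r)} \lesssim \sum_k 2^{-|k-r|}\|P_k\delta v\|_2$, which is $O(\mu)$ in $L^2(dr)$. This proves \eqref{data-diff}. Taking $\Phi'$ constant gives the bound on $\|c_0\|_{L^2}$.

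For $r \geq 0$, the fields $u$ and $\bar\psi_t$ are uniformly Schwartz, so each spatial derivative of $\bar A_t$ is uniformly bounded. Thus $4^r(\xi_0,\xi_1)$ is uniformly Schwartz. The last claim follows since $\|f\|_{Y(r)} \leq 2^{\sigma r}\|f\|_{Y(0)}$.
\end{proof}

\section{Spacetime function spaces}\label{func-sec}

In the rest of the paper $I := [-T,T]$, and $\Box^{-1}F$ is the solution of $\Box f = F$ with zero data at $t=0$.

\begin{theorem}[Dyadic estimates]\label{func}
There are a constant $0<\sigma\leq1/4$ and, for each $T$ and $k$, a Banach space $S_k$ of functions in $C^1(I;L^2_x)$ with spatial frequencies of size between $2^{k-1}$ and $2^{k+1}$, such that the following hold uniformly in $T$. For $f$ with these frequencies,
\begin{equation}\label{linear}
\|\partial f\|_{L^\infty_tL^2_x} \lesssim \|f\|_{S_k} \lesssim \|\partial f(0)\|_2 + \|\Box f\|_{L^1_tL^2_x}.
\end{equation}
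If $\|f_l\|_{S_{k_l}} \leq 1$ for $l=1,2,3$, then
\begin{align}
\|P_k(f_1f_2)\|_{S_k} &\lesssim 2^{-4\sigma(\max(k_1,k_2)-k)}, \label{product}\\
\|\Box^{-1}P_k(f_1\,\partial^\alpha f_2\,\partial_\alpha f_3)\|_{S_k} &\lesssim 2^{-4\sigma(\max_l k_l-k)}\,2^{-4\sigma(k_1-\min(k_2,k_3))_+}. \label{trilinear}
\end{align}
\end{theorem}

These estimates are from \cite[Theorem 3]{II}, which builds on \cite{besov}. They are collected in dyadic form in \cite[Proposition 2.3]{ST}. Both references use a second space $N_k \supset P_kL^1_tL^2_x$ for $\Box f$, which we have eliminated by applying their energy estimate. The estimates extend from Schwartz functions by density: we take $S_k$ to be the image in $C^1(I;L^2_x)$ of the completion, with the quotient norm.

For $r \in \R$, let $S(r)$ be the Banach space of functions $f \in C(I;C_0(\R^2))$ with finite norm
$$ \|f\|_{S(r)} := \sum_k\omega(k-r)\|P_kf\|_{S_k}. $$
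Different values of $r$ give equivalent norms. Vector-valued functions are treated componentwise. Put $p := 2/\sigma$ and $q := 2/(1-\sigma)$, so that $1/p+1/q = 1/2$. If $\|f\|_{S(r)} \leq 1$, then \eqref{linear} and Bernstein's inequality give, uniformly in $t$,
\begin{gather}
\|f\|_\infty \lesssim 1, \qquad \|\partial f\|_\infty \lesssim 2^r, \qquad \|\partial_x\partial f\|_\infty \lesssim 4^r, \label{embed1}\\
\|f\|_p \lesssim 2^{-\sigma r}, \qquad \|\partial f\|_q \lesssim 2^{\sigma r}, \qquad \|P_k\partial f\|_2 \lesssim 2^{-\sigma|k-r|}. \label{embed2}
\end{gather}
Each of these functions is also continuous in $t$ in the norm shown.

Smallness for large data will come from the increasing function
$$ \chi(r) := \min(1,2^rT)^{\sigma/2}, $$
which tends to zero pointwise as $T \to 0$.

\begin{proposition}[Multilinear estimate]\label{multi}
There is an absolute constant $C$ such that, whenever $N \geq 3$, $2 \leq i \leq N$ and $r_1 \leq \dots \leq r_N$,
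\begin{multline*}
\Big\|\Box^{-1}\Big(\partial^\alpha f_1\,\partial_\alpha f_i\prod_{l\neq1,i}f_l\Big)\Big\|_{S(r_N)} \\
\leq C^N\chi(r_1)^2\,2^{-\sigma(r_{N-1}-r_1)}\prod_{l=1}^N\|f_l\|_{S(r_l)}.
\end{multline*}
\end{proposition}

\begin{proof}
Put $\lambda(r) := 2^{\sigma r}\chi(r)^2$. This function is increasing, and
\begin{equation}\label{lambda}
\lambda(k) \leq 2^{2\sigma(k-r)_+}\lambda(r) \leq \omega(k-r)\lambda(r).
\end{equation}

\emph{Step 1: a gain for short times.} By \eqref{linear} and the inequalities of H\"older and Bernstein, the left side of \eqref{trilinear} is also $O(2^{\min(k_2,k_3)}T)$. When $2^{\min(k_2,k_3)}T \leq 1$ we take the geometric mean of the two bounds. In every case, the right side of \eqref{trilinear} can be replaced by
\begin{equation}\label{trilinear2}
2^{-2\sigma(\max_l k_l-k)}\,2^{-\sigma k_1}\lambda(\min(k_2,k_3)).
\end{equation}

\emph{Step 2: dyadic factors.} Decompose each $f_l$ into Littlewood-Paley pieces. It suffices to prove the proposition when $\|f_l\|_{S_{k_l}} = 1$, with $\|f_l\|_{S(r_l)}$ replaced by $\omega_l := \omega(k_l-r_l)$. Put
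$$ F := \prod_{l\neq1,i}f_l, \qquad k' := \max_{l\neq1,i}k_l, \qquad k_* := \min(k_1,k_i), \qquad k_{\max} := \max_l k_l, $$
and let $\nu(x) := \max(2^{-2\sigma x},2^{2x})$. We claim that
$$ F = \sum_kF_k, \qquad \sum_k\nu(k-k')\|F_k\|_{S_k} \leq C^N. $$
Start from a factor with $k_l=k'$ and multiply by the others one at a time. The product of a piece $h \in S_k$ with $f_l$ has frequencies $O(2^{\max(k,k_l)})$. By \eqref{product}, the weighted norms of its Littlewood-Paley pieces sum to $O(\nu(\max(k,k_l)-k')\|h\|_{S_k})$. Since $k_l \leq k'$, this is $O(\nu(k-k')\|h\|_{S_k})$, which proves the claim.

By \eqref{trilinear2}, summed over the output frequency,
$$ \|\Box^{-1}(F_k\,\partial^\alpha f_1\,\partial_\alpha f_i)\|_{S(r_N)} \lesssim \omega(\max(k,k_1,k_i)-r_N)\,2^{-\sigma k}\lambda(k_*)\|F_k\|_{S_k}. $$
Replacing $k$ by $k'$ in the coefficient costs at most $\omega(k-k')2^{-\sigma(k-k')} \leq \nu(k-k')$. After summing in $k$, it remains to show that
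\begin{equation}\label{weights}
\omega(k_{\max}-r_N)\,2^{-\sigma k'}\lambda(k_*) \leq 2^{-\sigma r_{N-1}}\lambda(r_1)\prod_{l=1}^N\omega_l.
\end{equation}

\emph{Step 3: the weights.} Write $\{N-1,N\} = \{a,b\}$ with $a \neq i$. As $N \geq 3$, the indices $1,a,b$ are distinct, and $k' \geq k_a$. Recall that each $\omega_l$ is at least $1$.

If $k_{\max} \leq r_N$, then
$$ \omega(k_{\max}-r_N)\,2^{-\sigma k'} \leq 2^{\sigma(r_N-k_b-k_a)} \leq 2^{-\sigma r_{N-1}}\omega_a\omega_b, $$
and $\lambda(k_*) \leq \omega_1\lambda(r_1)$ by \eqref{lambda}. This gives \eqref{weights}.

Otherwise $k_{\max} = k_l > r_N$ for some $l$, and $\omega(k_{\max}-r_N) = 2^{-2(r_N-r_l)}\omega_l$. Also $2^{-\sigma k'} \leq 2^{-\sigma k_a} \leq 2^{-\sigma r_{N-1}}\omega_a$, and here $\omega_a$ can be omitted if $a=l$. If $l \neq 1$, we again use $\lambda(k_*) \leq \omega_1\lambda(r_1)$. If $l=1$, we use instead
$$ \lambda(k_*) \leq \omega_i\lambda(r_i) \leq 2^{2\sigma(r_N-r_1)}\omega_i\lambda(r_1), $$
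and the loss is absorbed by $2^{-2(r_N-r_1)}$. No factor $\omega_j$ has been used twice, so \eqref{weights} follows.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{proof-sec}

\subsection{The equation}

Let $X$ be the Banach space of strongly measurable families $\xi = (\xi(r))_{r\in\R}$ of $\mathfrak p$-valued functions in $S(0)$ for which
$$ c_\xi(r) := \|\xi(r)\|_{S(r)} $$
lies in $L^2(\R)$, with $\|\xi\|_X := \|c_\xi\|_{L^2}$. For $\xi \in X$ we solve \eqref{transport} from $r=-\infty$ by iteration:
\begin{equation}\label{series}
\Omega_\alpha(r) := \sum_{N\geq1}\int_{r_1<\dots<r_N<r}[\dots[\partial_\alpha\xi(r_1),\xi(r_2)],\dots,\xi(r_N)]\,dr_1\dots dr_N.
\end{equation}
The terms with $N$ odd make up the $\mathfrak p$-part $\psi_\alpha$. Those with $N$ even make up the $\mathfrak k$-part $A_\alpha$.

\begin{lemma}[The differentiated fields]\label{fields}
Let $\|\xi\|_X \leq M$. For finite $r$, the series \eqref{series} converges absolutely in $C_b(I\times\R^2)$, solves \eqref{transport}, and is $O_M(2^r)$. For $r \leq +\infty$ it converges absolutely in $C(I;L^2_x)$. In both spaces its sum depends continuously on $\xi \in X$.
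\end{lemma}

\begin{proof}
Write $c = c_\xi$. By \eqref{embed1} and \eqref{simplex}, the uniform norms sum to at most a constant times $\int_{-\infty}^r 2^{r_1}c(r_1)2^{(r-r_1)/2}\,dr_1 \lesssim_M 2^r$. Equation \eqref{transport} follows.

We turn to $L^2_x$. By \eqref{embed2} and Schur's test, the squared norm of the term $N=1$ is
$$ \lesssim \sum_k\Big(\int_\R 2^{-\sigma|k-r_1|}c(r_1)\,dr_1\Big)^2 \lesssim M^2. $$
For $N \geq 2$, place $\partial\xi(r_1)$ in $L^q$, $\xi(r_N)$ in $L^p$, and the other factors in $L^\infty$. By \eqref{simplex}, the norms of these terms sum to
$$ \lesssim_M \int_{a<b}2^{-\sigma(b-a)/2}c(a)c(b)\,da\,db \lesssim M^2. $$
The same estimates show that each term is a bounded multilinear function of $\xi$. Applying them to $2\xi$ shows that the series converges uniformly on bounded subsets of $X$. This gives the continuity.
\end{proof}

To find the right equation for $\xi$, we differentiate the tension \eqref{tension} in $r$. Equation \eqref{transport} splits as $\partial_r\psi_\alpha = \partial_\alpha\xi+[A_\alpha,\xi]$ and $\partial_rA_\alpha = [\psi_\alpha,\xi]$. Define
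\begin{align*}
B(r) &:= \int_{-\infty}^r\Big([\psi^\alpha,\partial_\alpha\xi]-[[A^\alpha,\psi_\alpha],\xi]\Big)\,dr',\\
\N(\xi) &:= -2[A^\alpha,\partial_\alpha\xi]-[B,\xi]-[A^\alpha,[A_\alpha,\xi]]+[\psi^\alpha,[\psi_\alpha,\xi]].
\end{align*}
These are continuous in $(t,x)$, with $B = O_M(4^r)$ and $\N(\xi) = O_M(4^rc_\xi(r))$. When $\xi$ is $C^2$ and $\Omega$ is $C^1$ in $(t,x)$, the Leibniz rule gives
\begin{equation}\label{constraint}
\partial_r\tau = \Box\xi-\N(\xi)+[\beta,\xi], \qquad \partial_r\beta = [\tau,\xi], \qquad \beta := \partial^\alpha A_\alpha-B.
\end{equation}
We shall therefore solve
\begin{equation}\label{xi-eq}
\Box\xi = \N(\xi), \qquad (\xi,\partial_t\xi)|_{t=0} = (\xi_0,\xi_1).
\end{equation}

\begin{lemma}[Form of the nonlinearity]\label{form}
For $\xi \in X$ we have
\begin{multline*}
\N(\xi)(r) = \sum_{N\geq3}\sum_{i=2}^N\int_{r_1<\dots<r_{N-1}<r_N=r} \\
L_{N,i}\big(\partial^\alpha\xi(r_1),\xi(r_2),\dots,\partial_\alpha\xi(r_i),\dots,\xi(r_N)\big)\,dr_1\dots dr_{N-1}.
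\end{multline*}
Only the first and $i$-th arguments are differentiated. The $L_{N,i}$ are multilinear maps with constant coefficients, whose absolute values sum to at most $C^N$.
\end{lemma}

\begin{proof}
Let $Z := (\Omega^\alpha\otimes\Omega_\alpha,B)$, so that $Z = O_M(4^r)$. By \eqref{transport} and the definitions, there are fixed bilinear maps $L_1,L_2,L_3$ with
$$ \partial_rZ = L_1(\Omega^\alpha,\partial_\alpha\xi)+L_2(Z,\xi), \qquad \N(\xi) = L_3(Z,\xi)-2[A^\alpha,\partial_\alpha\xi]. $$
Solve the first equation by iteration from $-\infty$. By \eqref{simplex} the resulting series converges absolutely to a solution of size $O_M(4^r)$, which equals $Z$ by Lemma \ref{unique}. Now insert \eqref{series}. The expression $L_3(Z,\xi)$ gives terms with $2 \leq i<N$. The expression $[A^\alpha,\partial_\alpha\xi]$ gives terms with $i=N$, and here $N \geq 3$ because $A$ has no linear term. Each nonzero $L_{N,i}$ is a composition of $N-1$ bilinear maps from a fixed finite list, which gives the bound on the coefficients.
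\end{proof}

\subsection{The contraction}

By \eqref{embed1}, \eqref{embed2} and \eqref{simplex}, the series in Lemma \ref{form} converges absolutely in $C(I;L^2_x)$, so $\Box^{-1}$ may be applied term by term. Proposition \ref{multi} gives
\begin{equation}\label{N-bound}
\|\Box^{-1}\N(\xi)(r)\|_{S(r)} \leq \Lambda(c_\xi)\,c_\xi(r),
\end{equation}
where, for a constant $C$ depending only on $m$,
$$ \Lambda(c) := \sum_{N\geq2}C^N\int_{r_1<\dots<r_N}\chi(r_1)^2\,2^{-\sigma(r_N-r_1)}\prod_{l=1}^Nc(r_l)\,dr_l. $$
Sum over the intermediate variables using \eqref{simplex} with $\kappa=\sigma/2$. Then use $\chi(r_1)^2 \leq \chi(r_1)\chi(r_N)$ and Young's inequality. This yields
\begin{equation}\label{Lambda}
\Lambda(c) \leq C_M\|\chi c\|_{L^2}^2 \qquad\text{whenever } \|c\|_{L^2} \leq 3M.
\end{equation}

Let $\xi^{\mathrm{lin}}(r)$ be the free wave with data $(\xi_0,\xi_1)(r)$. By \eqref{linear}, its $S(r)$ norm is at most $C_0c_0(r)$, where $C_0$ depends only on $m$.

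\begin{proposition}[Existence and stability]\label{fixed}
For each $M \geq 1$ there is $0<\eps\leq1$, independent of $T$, with the following property. If
\begin{equation}\label{small}
2C_0\|c_0\|_{L^2} \leq M, \qquad 2C_0\|\chi c_0\|_{L^2} \leq \eps,
\end{equation}
then \eqref{xi-eq} has a solution $\xi \in X$ with $c_\xi \leq 2C_0c_0$ almost everywhere. For two sets of data obeying \eqref{small}, the solutions satisfy $\|\delta\xi\|_X \leq 2\|\delta\xi^{\mathrm{lin}}\|_X$.
\end{proposition}

\begin{proof}
Choose $\eps \leq 1$ with $27MC_M\eps \leq 1/2$. Let $\mathcal B$ be the closed set of $\xi \in X$ with $\|c_\xi\|_{L^2} \leq M$ and $\|\chi c_\xi\|_{L^2} \leq \eps$, and put $\Gamma\xi := \xi^{\mathrm{lin}}+\Box^{-1}\N(\xi)$. By \eqref{N-bound} and \eqref{Lambda},
$$ c_{\Gamma\xi} \leq C_0c_0+\tfrac12c_\xi \qquad (\xi \in \mathcal B). $$
So $\Gamma$ maps $\mathcal B$ to itself, and any fixed point has $c_\xi \leq 2C_0c_0$.

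For distinct $\xi,\xi' \in \mathcal B$, put $\theta := \eps/\|\delta\xi\|_X$ and $h := c_\xi+c_{\xi'}+\theta c_{\delta\xi}$. Then $\|h\|_{L^2} \leq 3M$ and $\|\chi h\|_{L^2} \leq 3\eps$. Expand the difference of each term in Lemma \ref{form} by multilinearity, and use
$$ \theta\sum_l c_{\delta\xi}(r_l)\prod_{j\neq l}(c_\xi+c_{\xi'})(r_j) \leq \prod_lh(r_l). $$
Proposition \ref{multi} and \eqref{Lambda} give
$$ \|\Gamma\xi'-\Gamma\xi\|_X \leq \theta^{-1}\Lambda(h)\|h\|_{L^2} \leq 27MC_M\eps\|\delta\xi\|_X \leq \tfrac12\|\delta\xi\|_X. $$
Thus $\Box^{-1}\N$ is $\frac12$-Lipschitz on $\mathcal B$, and both claims follow.
\end{proof}

We can now choose $U_*$ and $T$. The classical data within distance $1$ of $\Phi_*$ have bounded energy. By Lemma \ref{data} they obey the first condition of \eqref{small} with a common $M$, and this fixes $\eps$. By \eqref{data-diff}, there is an open ball $U_*$ about $\Phi_*$, of radius at most $1$, such that any two classical data in $U_*$ satisfy $2C_0\|c_0-c_0'\|_{L^2} \leq \eps/2$. Fix one classical datum $\Phi'$ in $U_*$. By dominated convergence there is $T>0$ with $2C_0\|\chi c_0'\|_{L^2} \leq \eps/2$. Then \eqref{small} holds for all classical data in $U_*$.

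\subsection{Persistence of regularity}

We prove Theorem \ref{local}(a). Let $\Phi \in \S$ with $\iota(\Phi) \in U_*$, let $\xi$ be given by Proposition \ref{fixed}, and write $c = c_\xi$.

By \eqref{embed1} and the equation $\partial_t^2\xi = \Delta\xi-\N(\xi)$, for almost every $r$ the function $\xi(r)$ is $C^2$ in $(t,x)$, with $|\partial^j\xi(r)| \lesssim_M 2^{jr}c(r)$ for $j \leq 2$. We may therefore differentiate \eqref{series} once, and find that $\Omega(r)$ is $C^1$ with $\partial\Omega(r) = O_M(4^r)$. Consider the quantities
$$ \partial_\alpha\Omega_\gamma-\partial_\gamma\Omega_\alpha+[\Omega_\alpha,\Omega_\gamma], \qquad \tau+\beta, \qquad \Omega_\alpha|_{t=0}-\bar\Omega_\alpha. $$
Each solves $\partial_ry = [y,\xi]$. For the first this follows from \eqref{transport} and the Jacobi identity, for the second from \eqref{constraint} and \eqref{xi-eq}, and for the third from \eqref{data-ode}. Each is $O(2^r)$ as $r \to -\infty$, by the bounds above together with \eqref{smooth} and \eqref{At}. By Lemma \ref{unique} they all vanish. Since $\tau \in \mathfrak p$ and $\beta \in \mathfrak k$, we have $\tau=0$.

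In particular $\Omega(0)$ is a flat connection on $I\times\R^2$. So there is a $C^2$ map $g(0) : I\times\R^2 \to G$ with $g(0)^{-1}\partial g(0) = \Omega(0)$ which equals $\bar g(1)$ at $t=0$. Extend it to all $r$ by solving $\partial_rg = g\xi$. By uniqueness for ordinary differential equations,
$$ g(r)^{-1}\partial g(r) = \Omega(r), \qquad g(r)|_{t=0} = \bar g(4^{-r}). $$
Write $g(r) = (\phi^r,e^r)$. As $\tau=0$, each $\phi^r$ is a $C^2$ solution of \eqref{wm}. Its data are $(\bar\phi(s),\bar e(s)e^{s\Delta}v)$, which tend to $\Phi$ as $r \to \infty$.

By Lemma \ref{data}, $c(r) \leq 2C_0c_0(r) \lesssim_\Phi 2^{-3r/2}$ for almost every $r \geq 0$. So the uniform norms of $\xi(r)$ and $\partial\xi(r)$ are integrable on $[0,\infty)$. By \eqref{transport}, $\Omega(r)$ converges uniformly as $r \to \infty$, and the limit is the field $\Omega(\infty)$ of Lemma \ref{fields}. Likewise $g(r)$ converges locally in $C^1$ to a map $g(\infty) = (\phi,e)$. Thus $\phi$ is a $C^1$ distributional solution of \eqref{wm} with $\phi[0] = \Phi$, and
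\begin{equation}\label{limit}
e^{-1}\partial_\alpha\phi = \psi_\alpha(\infty).
\end{equation}
Since $\psi(\infty)$ and $\phi_0$ are bounded, $\phi$ and $\partial\phi$ are bounded on $I\times\R^2$. By the facts recalled in Section \ref{reduce-sec}, $\phi$ agrees with the classical solution wherever both exist, and the latter therefore exists on all of $I$. This proves (a).

\subsection{Return to the energy metric}

We prove Theorem \ref{local}(b). Choose resolutions of $\phi_n[0]$ which converge in $\LL$. By \eqref{data-diff}, \eqref{linear} and Proposition \ref{fixed}, the corresponding solutions $\xi_n$ converge in $X$. Let $g_n(r,t,x)$ be the lifts constructed above. Multiply $g_n$ on the left by a constant so that $g_n(0,t_n,0)$ is the identity. This changes none of $\xi_n$, $\Omega_n$ and $\iota(\phi_n[t_n])$.

We apply Proposition \ref{criterion} to the data $\phi_n[t_n]$ with the lifts $g_n(\infty,t_n,\cdot)$. By Lemma \ref{fields}, $\psi_n(\infty)$ converges in $C(I;L^2_x)$. So $\psi_n(\infty,t_n,\cdot)$ converges in $L^2$, which by \eqref{limit} is one of the two hypotheses.

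It remains to check that the lifts are Cauchy in mean. By Lemma \ref{fields}, $\Omega_n(0,t_n,\cdot)$ is uniformly bounded and converges locally uniformly. By \eqref{embed1}, $\xi_n(\cdot,t_n,\cdot)$ converges in $L^1([0,r];L^\infty_x)$ for each finite $r>0$. Integrate first along rays in $x$ and then in $r$. We find that $g_n(r,t_n,x)$ converges locally uniformly in $x$, and stays within distance $O_{M,r}(1+|x|)$ of the identity. So $g_n(r,t_n,\cdot)$ is Cauchy in mean for each finite $r>0$. Finally, by \eqref{embed2},
$$ \big\|\dist\big(g_n(r,t_n,\cdot),g_n(\infty,t_n,\cdot)\big)\big\|_p \leq \int_r^\infty\|\xi_n(r',t_n)\|_p\,dr' \lesssim_M 2^{-\sigma r}, $$
uniformly in $n$. Letting $r \to \infty$ shows that $g_n(\infty,t_n,\cdot)$ is Cauchy in mean. Hence $\iota(\phi_n[t_n])$ converges. This completes the proof of Theorem \ref{local}, and so of Theorem \ref{main}. \qed

\begin{remark}
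If $\E(\Phi)$ is small enough, then \eqref{small} holds for every $T$, by Lemma \ref{data} and the bound $\chi \leq 1$. So the same proof gives the small energy global well-posedness stated as a corollary in \cite{V}.
\end{remark}

\end{document}
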